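\documentclass[journal]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}

\newtheorem{Property}{Property}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator*{\lcm}{lcm}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title{The Graph Structure of Multivariate Polynomial Maps over Ring $\mathbb{Z}_{p^e}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cycles of a digitized chaotic map limit the quality of the pseudorandom sequences it can generate. For the generalized discrete Cat map, they are known to follow two laws as the precision $e$ grows: the number of long cycles doubles together with their length, and the number of cycles of a fixed length becomes constant. This paper settles both laws for every polynomial map over $\mathbb{Z}_{p^e}$, invertible or not, in any dimension $n$ and for any prime $p$. The first law always holds, with a factor given by the Jacobian matrix modulo $p$. Its threshold is the least $k$ with $p^k(p-1)>2n$ for odd $p$, and with $2^k\ge 2n$ for $p=2$. The threshold is independent of the degree and the coefficients, and is optimal for every $p$ and $n$. The second law holds if and only if no $p$-adic integral periodic point has a root of unity as a multiplier. This happens exactly when finitely many digits of the coefficients determine the cycle distribution at all precisions, and the limiting distribution is then given by an explicit formula. The results are applied to Cat maps of any dimension and to a H\'enon map.
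\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{chaotic} map implemented with finite precision acts on a finite set, so each of its orbits ends in a cycle. The lengths and numbers of these cycles decide whether the map is usable for pseudorandom number generation or image scrambling. The best understood example is the generalized discrete Cat map
\begin{equation}
f(x)=Cx \bmod 2^e,\qquad
C=\begin{bmatrix}1&a\\ b&1+ab\end{bmatrix},
\label{eq:cat}
\end{equation}
whose period was studied in \cite{Dyson,Chen}.

Li, Tan, Feng and L\"u \cite{Li} went from the period to the functional graph of map~\eqref{eq:cat}. Let $N_{T,e}$ be the number of its cycles of length $T$. They obtained a \emph{scaling law} and a \emph{stabilization law},
\begin{equation}
N_{2T,e+1}=2N_{T,e},\qquad N_{T,e+1}=N_{T,e},
\label{eq:laws}
\end{equation}
for large $T$ and for large $e$, respectively, with thresholds depending on $(a,b)$. They also suggested treating higher dimensions and other chaotic maps. Their proofs use a closed form of $C^m$, and a nonlinear map such as the H\'enon map has no comparable form.

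This paper considers an arbitrary polynomial map
\begin{equation}
f:\mathbb{Z}_{p^e}^n\to\mathbb{Z}_{p^e}^n,
\label{eq:map}
\end{equation}
where $p$ is a prime. Define
\begin{equation}
\kappa(p,n)=
\begin{cases}
\min\{k\ge0 : p^k(p-1)>2n\} & \mbox{if } p>2;\\
\min\{k\ge0 : 2^k\ge 2n\} & \mbox{if } p=2,
\end{cases}
\label{eq:kappa}
\end{equation}
and $\kappa_0(p,n)=\min\{k\ge 0: p^k(p-1)>n\}$. Some values are listed in Table~\ref{tab:kappa}. There are three main results.
\begin{itemize}
\item Every map~\eqref{eq:map} obeys an exact scaling law, valid at all precisions, with threshold $\kappa(p,n)$ (Theorem~\ref{thm:scale}). For affine maps the threshold is $\kappa_0(p,n)$.
\item Neither threshold can be lowered for any $p$ and $n$, and maps of degree at most two already show this (Theorem~\ref{thm:sharp}).
\item The maps obeying the stabilization law are characterized, and their limiting cycle distribution is computed. For every other map, the number of short cycles grows at least like $p^{e/2}$ (Theorem~\ref{thm:stab}).
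\end{itemize}

Section~\ref{sec:prev} reviews the closest results. The three theorems are proved in Sec.~\ref{sec:main} and applied in Sec.~\ref{sec:app}, and Sec.~\ref{sec:con} draws conclusions.

\begin{table}[!htb]
\centering
\caption{The thresholds $\kappa(p,n)$, with $\kappa_0(p,n)$ in parentheses.}
\begin{tabular}{c|cccccc}
\hline
 & $n=1$ & $2$ & $3$ & $4$ & $5$ & $6$\\ \hline
$p=2$ & 1(1) & 2(2) & 3(2) & 3(3) & 4(3) & 4(3)\\
$p=3$ & 1(0) & 1(1) & 2(1) & 2(1) & 2(1) & 2(2)\\
$p=5$ & 0(0) & 1(0) & 1(0) & 1(1) & 1(1) & 1(1)\\
$p=7$ & 0(0) & 0(0) & 1(0) & 1(0) & 1(0) & 1(1)\\ \hline
\end{tabular}
\label{tab:kappa}
\end{table}

\section{The previous works on cycles of polynomial maps}
\label{sec:prev}

For a linear map, the fixed points of each iterate can be counted with a Smith normal form. Baake, Neum\"arker and Roberts \cite{Baake} study the resulting orbit structure on rational lattices. Tan and Li \cite{Tan} extend the analysis of \cite{Li} to permutation maps over $\mathbb{Z}_{p^e}$ that satisfy a linear recurrence. Kantic, Qureshi, Panario and Legl \cite{Kantic} study cycle lengths and transients of linear systems over Galois rings.

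For a polynomial in one variable, desJardins and Zieve \cite{DZ} describe how a cycle lifts from $\mathbb{Z}_{p^e}$ to $\mathbb{Z}_{p^{e+1}}$, and Fan and Liao \cite{FL} develop this into a decomposition of the $p$-adic dynamics. A growing cycle keeps growing, with exceptions for $p=2,3$ that correspond to the column $n=1$ of Table~\ref{tab:kappa}. Explicit cycle counts are known for special families, such as Chebyshev polynomials \cite{Cheb,PT}.

In several variables, the closest results concern individual orbits. Pezda \cite{Pezda} finds all possible lengths of exact cycles over unramified discrete valuation rings; see also Hutz \cite{Hutz}. Lemma~\ref{lem:lte} below bounds the power of $p$ in such lengths, and no novelty is claimed for that consequence. Mallahi Karai and Wei\ss{} \cite{MW} show that the period of a given point modulo $p^e$ is either bounded or of order $p^e$. For maps congruent to the identity modulo $p$ (modulo $4$ if $p=2$), Terskii \cite{Terskii} gives the exact period, using the interpolation of iterates due to Bell \cite{Bell} and Poonen \cite{Poonen}.

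Applied to a suitable iterate, the last result gives Lemma~\ref{lem:lte} when $p^k>r$ for odd $p$, and when $2^k>2r$ for $p=2$. This is within one step of $\kappa(p,r)$, and equals it for $p=3$. The new contributions here are the exact threshold with matching examples, the counting law for an arbitrary Jacobian matrix, and the characterization of stabilization.

\section{The structure of polynomial maps over $\mathbb{Z}_{p^e}$}
\label{sec:main}

The counting problem is first reduced to maps that are affine modulo $p$. The iterates of such maps are then analyzed, and the two laws are deduced.

\subsection{Properties of the functional graph}

Let $\cO$ be the ring of $p$-adic integers and $v$ its valuation. The valuation of a vector is the minimum over its coordinates, and $v(0)=\infty$. All maps are polynomial with coefficients in $\cO$, which includes integer coefficients. Congruences between polynomials are coefficientwise. The functional graph of map~\eqref{eq:map} is denoted by $F_e$, and its number of cycles of length $T$ by $N_{T,e}$. The set of fixed points of a map $g$ modulo $p^e$ is $\Fix_e(g)$, which is a single point when $e=0$.

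Every cycle of $F_e$ reduces to a cycle of $F_1$, and is said to lie above it. Fix a cycle $\gamma$ of $F_1$, of length $\ell$, and a point $x_\gamma\in\cO^n$ reducing to a node of $\gamma$. Put
\[
J=Df^\ell(x_\gamma)\bmod p .
\]
The following notation refers to $\gamma$.
\begin{itemize}
\item $\tau$ is the least common multiple of the orders of the nonzero eigenvalues of $J$, and is $1$ if there are none. It is coprime to $p$.
\item $r(m)$ is the algebraic multiplicity of the eigenvalue $1$ of $J^m$. Note that $r(pm)=r(m)$.
\item $N^\gamma_{T,e}$ is the number of cycles of length $T$ in $F_e$ above $\gamma$, so $N_{T,e}=\sum_\gamma N^\gamma_{T,e}$.
\item $P(m,e)$ is the number of $x\in\Fix_e(f^{\ell m})$ with $x\equiv x_\gamma\md{p}$. Thus $P(m,1)=1$.
\end{itemize}

\begin{Property}
\label{pr:mob}
With $\mu$ the M\"obius function,
\begin{align*}
P(m,e)&=\sum_{d\mid m}d\,N^\gamma_{\ell d,e},\\
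m\,N^\gamma_{\ell m,e}&=\sum_{d\mid m}\mu(m/d)P(d,e).
\end{align*}
\end{Property}
\begin{proof}
A cycle above $\gamma$ has length $\ell d$ for some $d$, and exactly $d$ of its nodes are congruent to $x_\gamma$ modulo $p$. This gives the first formula, and M\"obius inversion gives the second.
\end{proof}

Call a map $g$ \emph{nearly affine}, with matrix $A$, if
\begin{equation}
g(z)=c+Az+pQ(z)+p^2R(z),
\label{eq:na}
\end{equation}
where $Q$ and $R$ are polynomial maps over $\cO$ and $\deg Q\le2$. By substitution, $g^m$ is nearly affine with matrix $A^m$. If $Q=0$, the same can be arranged for $g^m$.

\begin{Property}
\label{pr:scale}
The map $g(z)=(f^\ell(x_\gamma+pz)-x_\gamma)/p$ is nearly affine with $A\equiv J\md{p}$, and
\[
P(m,e)=|\Fix_{e-1}(g^m)|.
\]
\end{Property}
\begin{proof}
By Taylor's formula, the terms of degree $i\ge1$ in $g$ are divisible by $p^{i-1}$. The substitution $x=x_\gamma+pz$ conjugates $f^\ell$ to $g$ and lowers the precision by one.
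\end{proof}

\subsection{Properties of the iterates of a nearly affine map}

Lemma~\ref{lem:lte} treats a unipotent matrix. Its linear case is a familiar computation with cyclotomic polynomials in Iwasawa theory \cite[Ch.~13]{Wash}. The additional task is to control $Q$.

\begin{lemma}
\label{lem:lte}
Let $g$ be a map~\eqref{eq:na} in $r\ge1$ variables with $A$ unipotent modulo $p$, and let $q=p^k$. Suppose that $k\ge\kappa(p,r)$, or that $Q=0$ and $k\ge\kappa_0(p,r)$. Then, for every $z\in\cO^r$,
\[
v\big(g^{pq}(z)-z\big)=v\big(g^{q}(z)-z\big)+1 .
\]
\end{lemma}
\begin{proof}
Put $B=A-I$ and $\varphi=q(p-1)$. Let $\nu\le r$ be least with $B^\nu\equiv0\md{p}$. Under either hypothesis $\varphi>\nu$. Let $z_j=g^j(z)$ and $d=v(z_q-z_0)$. The claim is trivial if $d=\infty$. Otherwise the vectors $u_j=(z_{j+q}-z_j)/p^d$ are integral, and \eqref{eq:na} gives
\begin{equation}
\begin{split}
u_{j+1}&\equiv Au_j+p\beta_j\md{p^2},\\
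\beta_j&=DQ(z_j)u_j+p^dQ_2(u_j),
\end{split}
\label{eq:u}
\end{equation}
where $Q_2$ is the homogeneous quadratic part of $Q$. One has to show that
\[
\sigma=\sum_{i=0}^{p-1}u_{iq}=\frac{g^{pq}(z)-z}{p^d}
\]
has valuation exactly $1$.

Let $S$ be the shift of sequences and $\Delta=S-1$. Say that a sequence has degree at most $i$ if $\Delta^{i+1}$ annihilates it modulo $p$. By the Leibniz rule for $\Delta$, these bounds add under products. Since $\Delta^{i+1}z_j\equiv B^i\Delta z_j\md{p}$, the sequence $(z_j)$ has degree at most $\nu$. Let $h$ be least with $B^hu_0\equiv0\md{p}$, so $1\le h\le\nu$. Then $(u_j)$ has degree at most $h-1$. As $DQ$ is affine, $(\beta_j)$ has degree at most $\nu+h-1$.

Write
\[
\sum_{i=0}^{p-1}X^{iq}=(X-1)^\varphi+p\,\theta(X),
\]
where $\theta\in\mathbb{Z}[X]$ and $\theta(1)=1$. Substitute $X=S$, and use $\Delta u\equiv Bu+p\beta\md{p^2}$ repeatedly. Modulo $p^2$ this yields
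\begin{equation}
\sigma\equiv B^\varphi u_0+p\,\theta(A)u_0
+p\sum_{i=0}^{\varphi-1}B^i\Delta^{\varphi-1-i}\beta_0 .
\label{eq:sigma}
\end{equation}
In particular, $p$ divides $\sigma$.

Multiply \eqref{eq:sigma} by $B^{h-1}$. The first term becomes $B^{\varphi-1}(B^hu_0)$, which vanishes modulo $p^2$. The second is congruent to $pB^{h-1}u_0$, which does not. So it suffices to prove that
\begin{equation}
B^{i+h-1}\Delta^{\varphi-1-i}\beta_0\equiv0\md{p}
\label{eq:term}
\end{equation}
for all $i$. This is clear if $Q=0$. In general, \eqref{eq:term} holds when $i>\nu-h$ by nilpotency, and when $i<\varphi-\nu-h$ by the degree bound. These ranges cover all $i$ if $\varphi>2\nu$.

By \eqref{eq:kappa}, the only case left is $p=2$, $\varphi=2\nu$, $\nu=r$ and $i=\nu-h$. Here $Q_2(u_j)$ has degree less than $\nu+h-1$. So the Leibniz rule gives, modulo $2$,
\[
\Delta^{\nu+h-1}\beta_0\equiv\binom{\nu+h-1}{\nu}
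D^2Q\big(\Delta^\nu z_0,\Delta^{h-1}u_0\big).
\]
Both arguments lie in the kernel of $B$ modulo $2$, which is a line because $\nu=r$. Since $D^2Q(y,y)=2Q_2(y)$ is even, the right-hand side vanishes. This proves \eqref{eq:term}.
\end{proof}

The other eigenvalues are removed by a finite-precision analogue of the center manifold reduction \cite{Carr}. By Hensel's factorization of the characteristic polynomial, a linear change of coordinates over $\cO$ gives $A=A_1\oplus A_2$, where $A_1$ is unipotent and $A_2-I$ is invertible modulo $p$. Let $r$ be the size of $A_1$.

\begin{lemma}
\label{lem:center}
For every map~\eqref{eq:na} and every $E\ge1$, there is a nearly affine map $g_0$ in $r$ variables, with matrix $A_1$, and a polynomial map $\psi$ with the following property. If $e\le E$ and $A_2^m-I$ is invertible modulo $p$, then $y\mapsto(y,\psi(y))$ is a bijection from $\Fix_e(g_0^m)$ onto $\Fix_e(g^m)$. If $Q=0$ for $g$, the same holds for $g_0$.
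\end{lemma}
\begin{proof}
Write $z=(y,x)$, $g=(g_1,g_2)$ and $c=(c_1,c_2)$. We construct $\psi$ satisfying
\begin{equation}
g_2(y,\psi(y))\equiv\psi\big(g_1(y,\psi(y))\big)\md{p^i}
\label{eq:inv}
\end{equation}
by induction on $i$. For $i=1$, take the constant $(I-A_2)^{-1}c_2$. Suppose that the left side of \eqref{eq:inv} minus the right side is $p^i\delta(y)$. Replacing $\psi$ by $\psi+p^i\eta$ changes $\delta$ modulo $p$ into $\delta-(U-A_2)\eta$, where $(U\eta)(y)=\eta(c_1+A_1y)$.

The operator $U$ commutes with $A_2$. Modulo $p$, one has $U^{p^s}=1$ for some $s$, because $A_1$ is unipotent. Hence $(U-A_2)^{p^s}=(I-A_2)^{p^s}$ is invertible on polynomial maps modulo $p$. So $\eta$ can be chosen to make \eqref{eq:inv} hold for $i+1$.

Take $i=E$ and put $g_0(y)=g_1(y,\psi(y))$. Since $\psi$ is constant modulo $p$, the map $g_0$ is nearly affine with matrix $A_1$, and it inherits the condition $Q=0$. By \eqref{eq:inv}, the graph of $\psi$ is invariant modulo $p^E$, and $g$ acts on it as $g_0$.

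It remains to see that $\Fix_e(g^m)$ lies on this graph. Put $\xi(y,x)=x-\psi(y)$. If $p^d$ divides $\xi(z)$ and $d<E$, then \eqref{eq:na} and \eqref{eq:inv} give $\xi(g(z))\equiv A_2\xi(z)\md{p^{d+1}}$. Suppose that $z$ is fixed by $g^m$ modulo $p^e$ and $d=v(\xi(z))<e$. Then $(A_2^m-I)\xi(z)\equiv0\md{p^{d+1}}$, which is a contradiction.
\end{proof}

\begin{Proposition}
\label{prop:fix}
Let $g$ be a map~\eqref{eq:na}, and let $r$ be the algebraic multiplicity of the eigenvalue $1$ of $A^m$ modulo $p$. Suppose that $v(m)\ge\kappa(p,r)$, or that $Q=0$ and $v(m)\ge\kappa_0(p,r)$. Then
\[
|\Fix_{e+1}(g^{pm})|=p^r\,|\Fix_e(g^m)|
\]
for all $e\ge0$. If $r=0$, both sets have one element.
\end{Proposition}
\begin{proof}
Write $m=tq$ with $q=p^{v(m)}$, and apply Lemma~\ref{lem:center} to $g^t$ with $E=e+1$. The block $A_1$ has size $r$, and $A_2^{p^j}-I\equiv(A_2-I)^{p^j}$ is invertible modulo $p$ for all $j$. The two sets thus correspond to $\Fix_{e+1}(g_0^{pq})$ and $\Fix_e(g_0^q)$. For $r=0$ these are single points. For $r\ge1$, Lemma~\ref{lem:lte} says that the former is the full preimage of the latter under the reduction $\mathbb{Z}_{p^{e+1}}^r\to\mathbb{Z}_{p^e}^r$.
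\end{proof}

\begin{Property}
\label{pr:len}
Every cycle above $\gamma$ has length $\ell tp^k$ with $t\mid\tau$ and $k\ge0$. Hence $P(m,e)=P(\gcd(m,\tau)p^{v(m)},e)$.
\end{Property}
\begin{proof}
Apply Lemma~\ref{lem:center} to $g^\tau$, with $g$ as in Property~\ref{pr:scale}. The eigenvalues of $J^\tau$ are $0$ or $1$, so $A_2^m-I$ is invertible for every $m$. Thus all periodic points come from $g_0$. By Lemma~\ref{lem:lte}, $g_0^{p^k}$ fixes every point at the given precision when $k$ is large.
\end{proof}

\subsection{The scaling law and its optimal threshold}

\begin{theorem}
\label{thm:scale}
Let $f$ be any polynomial map and $\gamma$ any cycle of $F_1$. Let $t\mid\tau$ and $e\ge1$.
\begin{enumerate}
\item If $k\ge\kappa(p,r(t))$, then
\begin{equation}
P(tp^{k+1},e+1)=p^{r(t)}P(tp^k,e).
\label{eq:P}
\end{equation}
\item If $k>\kappa(p,r(t))$, then
\[
\sum_{d\mid t}d\,N^\gamma_{\ell dp^{k+1},e+1}
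=p^{r(t)-1}\sum_{d\mid t}d\,N^\gamma_{\ell dp^k,e}.
\]
\item If $r(d)\in\{0,\rho\}$ for all $d\mid t$, and $k>\kappa(p,\rho)$, then the length $T=\ell tp^k$ satisfies
\begin{equation}
N^\gamma_{pT,e+1}=p^{\rho-1}N^\gamma_{T,e}.
\label{eq:N}
\end{equation}
\end{enumerate}
All these thresholds are at most $\kappa(p,n)$.
\end{theorem}
\begin{proof}
Part 1) is Proposition~\ref{prop:fix} combined with Property~\ref{pr:scale}. For $k\ge1$, put
\[
W(t,k,e)=p^{-k}\big(P(tp^k,e)-P(tp^{k-1},e)\big).
\]
By Property~\ref{pr:mob}, $W(t,k,e)=\sum_{d\mid t}d\,N^\gamma_{\ell dp^k,e}$. Applying \eqref{eq:P} to both terms of $W$ gives part 2). M\"obius inversion gives
\[
t\,N^\gamma_{\ell tp^k,e}=\sum_{d\mid t}\mu(t/d)W(d,k,e).
\]
The terms with $r(d)=0$ vanish by Proposition~\ref{prop:fix}. Under the hypothesis of part 3), each other term is multiplied by $p^{\rho-1}$ when $k$ and $e$ increase by one.
\end{proof}

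Write $\kappa=\kappa(p,n)$. For $k\ge\kappa$ and $j=\min(k-\kappa,e-1)$, iterating \eqref{eq:P} gives
\begin{equation}
P(tp^k,e)=p^{jr(t)}P(tp^{k-j},e-j).
\label{eq:iter}
\end{equation}
On the right-hand side, either $k-j=\kappa$ or the value of $P$ is $1$. Together with Properties~\ref{pr:mob} and~\ref{pr:len}, this expresses every $N^\gamma_{T,e}$ explicitly through the finitely many sequences $P(m,\cdot)$ with $m\mid\tau p^\kappa$.

\begin{theorem}
\label{thm:sharp}
For all $p$, $n\ge1$ and $0\le k<\kappa(p,n)$, there is an integer polynomial map in $n$ variables, of degree at most two, such that $\gamma=\{0\}$ is a cycle of $F_1$, $J$ is unipotent, and
\[
P(p^{k+1},e+1)\neq p^nP(p^k,e)
\]
for some $e$. If $k<\kappa_0(p,n)$, the map can be taken linear. Moreover, if $\kappa=\kappa(p,n)\ge1$, then \eqref{eq:N} with $\rho=n$ can fail for $T=\ell p^{\kappa}$.
\end{theorem}
\begin{proof}
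Put $q=p^k$. Adding a coordinate on which the map is the identity multiplies $P(m,e)$ by $p^{e-1}$. This preserves the inequality, so it suffices to give an example in some dimension $n'\le n$.

\emph{Case 1: $q(p-1)\le n$.} Take $n'=q(p-1)$ and $f(x)=Ax$, where $A$ is the companion matrix of $\sum_{i<p}X^{iq}$. It is unipotent modulo $p$, and $A^{pq}=I\ne A^q$. So $P(pq,e+1)=p^{n'e}$, while $P(q,e)<p^{n'(e-1)}$ for large $e$.

In the remaining cases, $A=I+B$, where $B\be_i=\be_{i+1}$ for $i<n'$ and $B\be_{n'}=0$ on the standard basis. We take
\[
g(z)=\be_1+Az+pQ(z),\qquad f(x)=p\,g(x/p),
\]
with $\deg Q=2$. Then $f$ is integral and $P(m,e)=|\Fix_{e-1}(g^m)|$. The $i$-th coordinate of $g^j(0)$ is congruent to $\binom ji$ modulo $p$, and
\begin{equation}
g^M(0)=\sum_{i=1}^{n'}\binom Mi\be_i
+p\sum_{j<M}A^{M-1-j}Q(g^j(0)).
\label{eq:voc}
\end{equation}
Let $M$ be a power of $p$. Then $v\big(\binom Mi\big)=v(M)-v(i)$ for $0<i\le M$. So, for $0\le s<M$, Vandermonde's identity gives
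\begin{equation}
\begin{split}
\sum_{j<M}\binom jsA^{M-1-j}&=\sum_{i\ge0}\binom{M}{i+s+1}B^i\\
&\equiv B^{M-1-s}\md{p}.
\end{split}
\label{eq:vdm}
\end{equation}

\emph{Case 2: $p$ is odd and $q(p-1)\le2n$.} Take $n'=q(p-1)/2\ge q$ and $Q(z)=z_{n'}^2\,\omega$, with $\omega\in\mathbb{Z}^{n'}$ to be chosen. For every $z$,
\[
g^q(z)-z\equiv B^{q-1}(\be_1+Bz)\md{p}.
\]
The $q$-th coordinate of this vector is $1$, so $P(q,2)=0$.

Now use \eqref{eq:voc} with $M=pq$. Modulo $p^2$, the first sum is $p$ times a vector in the image of $B^{q-1}$. Expand $\binom{j}{n'}^2=\sum_{s\le2n'}\lambda_s\binom js$ with integers $\lambda_s$. By Lucas' theorem,
\[
\lambda_{2n'}=\binom{2n'}{n'}\equiv\binom{p-1}{(p-1)/2}\not\equiv0\md{p}.
\]
Since $2n'=pq-q$, \eqref{eq:vdm} shows that the second sum in \eqref{eq:voc} is congruent modulo $p$ to
\[
B^{q-1}(\lambda_{2n'}I+\lambda_{2n'-1}B+\cdots)\,\omega .
\]
The matrix in parentheses is invertible modulo $p$. Hence some $\omega$ makes $g^{pq}(0)\equiv0\md{p^2}$, and then $P(pq,3)>0$.

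\emph{Case 3: $p=2$ and $n<q<2n$.} Here $q=2s$ with $s\ge2$. Take $n'=s+1\le n$ and $Q(z)=z_s(z_{s+1}+1)\be_2$. By Lucas' theorem,
\[
Q(g^j(0))\equiv\Big(\binom j{s+1}+\binom js\Big)\be_2\md{2}.
\]
So \eqref{eq:voc} and \eqref{eq:vdm} with $M=q$ give
\[
g^q(0)\equiv2\be_s+2(\be_s+\be_{s+1})\equiv2\be_{s+1}\md{4}.
\]
The vectors $y_j=Dg^j(0)\be_{s+1}$ are congruent to $\be_{s+1}$ modulo $2$, so they satisfy $y_{j+1}\equiv Ay_j+2\binom js\be_2\md{4}$. By \eqref{eq:vdm}, $y_q\equiv3\be_{s+1}\md{4}$.

The nonlinear coefficients of $g^q$ are even. So, whenever $w=g^q(z)-z$ is even,
\[
g^{2q}(z)-z\equiv(I+Dg^q(z))\,w\md{8},
\]
where $Dg^q(z)\equiv A^q\equiv I\md{2}$. Therefore every $z$ fixed by $g^q$ modulo $4$ is fixed by $g^{2q}$ modulo $8$. The point $0$ is also fixed by $g^{2q}$ modulo $8$, although $g^q$ moves it modulo $4$. Thus $P(2q,4)>2^{n'}P(q,3)$.

These cases cover all $k<\kappa(p,n)$. Finally, take the example with $k=\kappa-1$. By Property~\ref{pr:mob} and \eqref{eq:P},
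\begin{multline*}
p^{\kappa+1}\big(N^\gamma_{p^{\kappa+1},e+1}-p^{n-1}N^\gamma_{p^\kappa,e}\big)\\
=p^nP(p^{\kappa-1},e)-P(p^\kappa,e+1),
\end{multline*}
which is nonzero for some $e$.
\end{proof}

\subsection{Characterizing the stabilization law}

The stabilization law is not universal. For example, $x\mapsto x+x^2$ has $p^{\lfloor e/2\rfloor}$ fixed points modulo $p^e$. To describe the obstruction, call $s\ge1$ a \emph{regular level} of a polynomial map $\phi:\cO^n\to\cO^n$ if
\[
\phi(x)\equiv0\md{p^s}\ \Longrightarrow\ 2v(\det D\phi(x))<s .
\]
This is a finite condition, which depends only on $\phi$ modulo $p^s$. The next lemma is a standard counting form of Hensel's lemma.

\begin{lemma}
\label{lem:hensel}
If $\det D\phi$ is nonzero at every zero of $\phi$ in $\cO^n$, then $\phi$ has a regular level. If $s$ is a regular level and $e\ge s$, then the number of zeros of $\phi$ modulo $p^e$ in a given class modulo $p$ is
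\[
\sum_x p^{v(\det D\phi(x))},
\]
where $x$ runs over the finitely many zeros in $\cO^n$ in that class.
\end{lemma}
\begin{proof}
If no level is regular, there are points $x_s$ at which both $\phi$ and $\det D\phi$ tend to $0$. By compactness, the two have a common zero.

Let $s$ be regular and $\phi(x)\equiv0\md{p^s}$. Put $M=D\phi(x)$ and $\delta=v(\det M)$, so that $s\ge2\delta+1$. Since $p^\delta M^{-1}$ is integral, the map
\[
\chi(y)=p^{-\delta-1}M^{-1}\phi(x+p^{\delta+1}y)
\]
is integral and congruent to a translation modulo $p$. It is therefore bijective modulo every power of $p$. So the ball $x+p^{\delta+1}\cO^n$ contains exactly one zero of $\phi$. The zeros modulo $p^e$ in this ball correspond to the solutions of $My'\equiv0\md{p^{e-\delta-1}}$. There are $p^\delta$ of them, as $e-\delta-1\ge\delta$.

The valuation of $\det D\phi$ is constant on each such ball, so two of the balls are equal or disjoint. Together they contain all zeros modulo $p^s$. Summing over them completes the proof.
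\end{proof}

The multipliers of a periodic point $x\in\cO^n$ of period $T$ are the eigenvalues of $Df^T(x)$. Put
\[
L=p^{\kappa(p,n)}\lcm_\gamma(\ell_\gamma\tau_\gamma),
\]
where $\ell_\gamma,\tau_\gamma$ are the values of $\ell,\tau$ for the cycle $\gamma$. This number depends only on $f$ modulo $p$.

\begin{theorem}
\label{thm:stab}
For any polynomial map $f$, the following are equivalent.
\begin{enumerate}
\item For each $T$, the number $N_{T,e}$ is bounded in $e$.
\item No periodic point in $\cO^n$ has a root of unity as a multiplier.
\item The map $f^L-\mathrm{id}$ has a regular level $s$.
\item There is $s$ such that, for each $T$, the number $N_{T,e}$ is constant for $e\ge s+v(T)$.
\item There is $s$ such that every polynomial map congruent to $f$ modulo $p^s$ has the same $N_{T,e}$ as $f$, for all $T$ and all $e$.
\end{enumerate}
If they hold, any $s$ in 3) serves in 4) and 5), and for $e\ge s+v(T)$,
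\begin{equation}
\sum_{d\mid T}d\,N_{d,e}=\sum_{\substack{x\in\cO^n\\ f^T(x)=x}}p^{v(\det(Df^T(x)-I))}.
\label{eq:trace}
\end{equation}
If they fail, there is $T$ for which the left-hand side of \eqref{eq:trace} is at least $p^{\lfloor e/2\rfloor}$ for all $e$.
\end{theorem}
\begin{proof}
The left-hand side of \eqref{eq:trace} is $|\Fix_e(f^T)|$. Condition 2) says that $Df^T(x)-I$ is nonsingular whenever $f^T(x)=x$.

1)$\Rightarrow$2). Suppose that $f^T(x)=x$ and $Df^T(x)y=y$ with $v(y)=0$. By Taylor's formula, the points $x+ip^{\lceil e/2\rceil}y$ with $0\le i<p^{\lfloor e/2\rfloor}$ are fixed by $f^T$ modulo $p^e$. They are distinct modulo $p^e$, so 1) fails. This also proves the last assertion.

2)$\Rightarrow$3) follows from Lemma~\ref{lem:hensel}.

3)$\Rightarrow$4) and 5). Let $T\mid L$ and $f^T(x)\equiv x\md{p^s}$. Then $f^L(x)\equiv x$ and $Df^L(x)\equiv(Df^T(x))^{L/T}$ modulo $p^s$. So $\det(Df^T(x)-I)$ divides $\det(Df^L(x)-I)$ modulo $p^s$, and $s$ is a regular level of $f^T-\mathrm{id}$ too.

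By Lemma~\ref{lem:hensel}, each sequence $P(m,\cdot)$ with $m\mid\tau p^\kappa$ is constant for $e\ge s$. By Property~\ref{pr:len} and \eqref{eq:iter}, $P(m,e)$ is constant for $e\ge s+v(m)$, for every $m$. Property~\ref{pr:mob} now gives 4).

A map congruent to $f$ modulo $p^s$ has the same graphs $F_1,\dots,F_s$ and the same matrices $J$, and it satisfies 3) with the same $s$. Its sequences $P(m,\cdot)$ with $m\mid\tau p^\kappa$ thus agree with those of $f$. These sequences determine all $N_{T,e}$, which gives 5).

4)$\Rightarrow$1) is immediate.

5)$\Rightarrow$1). Fix $T$ and an integer $K>\max(1,\deg f)$, and put
\[
f_\lambda=(1-\lambda)f+\lambda\,(x_1^K,\dots,x_n^K).
\]
The $i$-th component of $f_\lambda^T(x)-x$ is a power of $\lambda$ times $x_i^{K^T}$, plus terms of lower total degree in $x$. So the quotient of $\mathbb{Q}_p[\lambda^{\pm1}][x_1,\dots,x_n]$ by these components is free over $\mathbb{Q}_p[\lambda^{\pm1}]$, with a basis formed by the monomials having all exponents below $K^T$. Let $\Theta(\lambda)$ be the determinant of multiplication by $\det(Df_\lambda^T-I)$ on this quotient. It is a Laurent polynomial, and $\Theta(1)\ne0$ because $X^{K^T}-X$ has simple roots.

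Choose a nonzero $\lambda\in p^s\cO$ with $\Theta(\lambda)\neq0$. Then $Df^T_\lambda-I$ is nonsingular at every fixed point of $f_\lambda^T$, so $|\Fix_e(f_\lambda^T)|$ is bounded by Lemma~\ref{lem:hensel}. Since $f_\lambda\equiv f\md{p^s}$, condition 5) shows that $N_{T,e}$ is bounded.

Finally, 2) and Lemma~\ref{lem:hensel} give \eqref{eq:trace} for large $e$, and 4) extends it to all $e\ge s+v(T)$.
\end{proof}

When both laws hold, \eqref{eq:N} shows that the limiting number of cycles above $\gamma$ is proportional to $T^{\rho-1}$ along the lengths $T=\ell tp^k$ covered by that formula. The power law of exponent one reported in \cite{Li} is the case $\rho=2$.

\section{Application of the cycle structure}
\label{sec:app}

\subsection{Cat maps of any dimension}

An affine map is nearly affine with $Q=0$. So Proposition~\ref{prop:fix} applies to it on the whole space, with the smaller threshold $\kappa_0$.

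\begin{Corollary}
\label{cor:cat}
Let $f(x)=Cx$ for any $n\times n$ integer matrix $C$. Let $r$ be the algebraic multiplicity of the eigenvalue $1$ of $C^T$ modulo $p$. Let $s_1,\dots,s_r$ be the $r$ largest valuations of the invariant factors of $C^T-I$. If $v(T)\ge\kappa_0(p,r)$, then for all $j,e\ge0$,
\[
|\Fix_e(f^{p^jT})|=\prod_{i=1}^r p^{\min(s_i+j,\,e)}.
\]
\end{Corollary}
\begin{proof}
The other invariant factors are coprime to $p$, so the case $j=0$ follows from the Smith normal form. For $j>0$, apply Proposition~\ref{prop:fix} $\min(j,e)$ times.
\end{proof}

If $r\ge1$ and the $s_i$ are finite, this count becomes constant exactly at $e=j+\max_is_i$. For map~\eqref{eq:cat}, one has $r\in\{0,2\}$ and $\kappa_0(2,2)=2$. M\"obius inversion, as in Theorem~\ref{thm:scale}, then gives $N_{2T,e+1}=2N_{T,e}$ for all $a$, $b$, $e$ and all $T$ divisible by $8$.

For example, let $(a,b)=(9,14)$. Then $C^4-I=128\,C^2(C-C^{-1})$ is $2^8$ times a matrix invertible modulo $2$. For $k\ge3$, it follows that $N_{2^k,e}=3\cdot2^{k+10}$ if $e\ge k+6$, and $N_{2^k,e}=0$ otherwise. This agrees with the values tabulated in \cite{Li}.

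\subsection{Area-preserving maps of the plane}

The first law in \eqref{eq:laws} does not require linearity. Preservation of area is enough.

\begin{Corollary}
Let $n=2$ and $\det Df=1$. If $v(T)>\kappa(p,2)+\max_\gamma v(\ell_\gamma)$, then $N_{pT,e+1}=pN_{T,e}$ for all $e\ge1$.
\end{Corollary}
\begin{proof}
The eigenvalues of each $J$ are mutually inverse, so $r(d)\in\{0,2\}$. If $T=\ell tp^k$ with $t\mid\tau$, then \eqref{eq:N} applies with $\rho=2$. Otherwise $N^\gamma_{T,e}=N^\gamma_{pT,e+1}=0$ by Property~\ref{pr:len}. Summing over $\gamma$ gives the claim.
\end{proof}

The following H\'enon map illustrates both laws, and its whole graph can be found by hand.

\begin{Proposition}
Let $f(x,y)=(y,\ y^2-y+1-x)$ and $p=2$. Then $N_{4,e}=1$ and $N_{12,e}=(4^{\min(e-1,3)}-1)/3$. For $1\le k\le e-4$, one has $N_{12\cdot2^k,e}=2^{k+4}$. There are no other cycles.
\end{Proposition}
\begin{proof}
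An orbit satisfies $x_{j+1}=x_j^2-x_j+1-x_{j-1}$. The integer sequence $\bar x_j=0,0,1,1,\dots$ is a solution of period $4$, and its reduction is the whole of $F_1$. Take $x_\gamma=0$ and $g(z)=f^4(2z)/2$, whose matrix is
\[
A=\begin{bmatrix}0&-1\\1&3\end{bmatrix},\qquad A^3\equiv5I\md{8}.
\]
Hence $\tau=3$ and $r(1)=0$, so $P(2^k,e)=1$ for all $k$.

Writing $x_j=\bar x_j+2\eta_j$ gives
\[
\eta_{j+1}=(2\bar x_j-1)\eta_j-\eta_{j-1}+2\eta_j^2 .
\]
As a polynomial in $z=(\eta_0,\eta_1)$, write $\eta_j=\Lambda_j+2\Omega_j$ with $\Lambda_j$ the linear part. Modulo $2$, one has $\Omega_{j+1}\equiv\Omega_j+\Omega_{j-1}+\Lambda_j^2$, and $S^2+S+1$ annihilates $(\Lambda_j^2)$. So $(S^2+S+1)^2$, which divides $S^6-1$, annihilates $(\Omega_j)$. Since $\Omega_0=\Omega_1=0$, both $\Omega_{12}$ and $\Omega_{13}$ are even. Therefore $g^3=\mathrm{id}+4\phi$ with $\phi$ integral, $\phi(0)=0$ and $D\phi(0)\equiv I\md{2}$.

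Modulo $16$, the orbit starting from $(2,0)$ is
\[
2,0,15,3,8,6,7,5,14,2,5,3,2,0 .
\]
Along it, the linearized recurrence $\varepsilon_{j+1}=(2x_j-1)\varepsilon_j-\varepsilon_{j-1}$ has the following solutions modulo $8$:
\begin{gather*}
1,0,7,3,0,5,7,6,7,7,6,7,5,0;\\
0,1,7,2,3,3,6,3,5,4,7,3,0,5.
\end{gather*}
Thus $\phi(1,0)\equiv0$ and $D\phi(1,0)\equiv I$ modulo $2$. By Hensel's lemma, each of the classes $(0,0)$ and $(1,0)$ modulo $2$ contains a point $z^*$ such that $v(\phi(z))=v(z-z^*)$ on that class. The isometry $g$ commutes with $g^3$ and permutes the three nonzero classes cyclically. So the same is true in all four classes.

For any map $u=\mathrm{id}+4\phi$ with $\phi$ integral, the vector $u^2(z)-z=4\phi(z)+4\phi(u(z))$ has valuation $v(u(z)-z)+1$. By induction,
\[
v\big(g^{3\cdot2^k}(z)-z\big)=k+2+v(z-z^*).
\]
Hence $P(3\cdot2^k,e)=4^{\min(e-1,\,k+3)}$, and Properties~\ref{pr:mob} and~\ref{pr:len} give the stated numbers.
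\end{proof}

\subsection{Consequences for pseudorandom number generation}

Theorem~\ref{thm:stab} has two direct consequences for a generator built on a polynomial map.
\begin{itemize}
\item If the conditions of the theorem hold, the digits of the coefficients beyond the first $s$ have no effect on the cycle distribution at any precision. A regular level is a finite certificate of this.
\item If they fail, raising the precision creates exponentially many new cycles of bounded length.
\end{itemize}

\section{Conclusion}
\label{sec:con}

The two laws found for the Cat map have different scopes. The scaling law belongs to every polynomial map over $\mathbb{Z}_{p^e}$. Its factor is read from the Jacobian matrix modulo $p$, and its optimal threshold is $\kappa(p,n)$. The stabilization law belongs exactly to the maps with no root-of-unity multiplier at a $p$-adic integral periodic point. For these maps, a computation at one finite precision gives the cycle distribution at all precisions. The trees attached to the cycles of a non-invertible map are not described here, and remain to be analyzed.

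\begin{thebibliography}{99}

\bibitem{Dyson}
F.~J. Dyson and H.~Falk, ``Period of a discrete cat mapping,'' \emph{Amer. Math. Monthly}, vol.~99, pp.~603--614, 1992.

\bibitem{Chen}
F.~Chen, K.-W. Wong, X.~Liao, and T.~Xiang, ``Period distribution of the generalized discrete Arnold Cat map for $N=2^e$,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, pp.~3249--3255, 2013.

\bibitem{Li}
C.~Li, K.~Tan, B.~Feng, and J.~L\"u, ``The graph structure of the generalized discrete Arnold's Cat map,'' \emph{IEEE Trans. Comput.}, vol.~71, pp.~364--377, 2022; arXiv:1712.07905.

\bibitem{Baake}
M.~Baake, N.~Neum\"arker, and J.~A.~G. Roberts, ``Orbit structure and (reversing) symmetries of toral endomorphisms on rational lattices,'' \emph{Discrete Contin. Dyn. Syst.}, vol.~33, pp.~527--553, 2013.

\bibitem{Tan}
K.~Tan and C.~Li, ``The graph structure of a class of permutation maps over ring $\mathbb{Z}_{p^k}$,'' arXiv:2506.20118, 2025.

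\bibitem{Kantic}
J.~Kantic, C.~Qureshi, D.~Panario, and F.~Legl, ``On the dynamics of linear finite dynamical systems over Galois rings,'' arXiv:2604.01548, 2026.

\bibitem{DZ}
D.~L. desJardins and M.~E. Zieve, ``Polynomial mappings mod $p^n$,'' arXiv:math/0103046, 2001.

\bibitem{FL}
A.~Fan and L.~Liao, ``On minimal decomposition of $p$-adic polynomial dynamical systems,'' \emph{Adv. Math.}, vol.~228, pp.~2116--2144, 2011.

\bibitem{Cheb}
C.~Li, X.~Lu, K.~Tan, and G.~Chen, ``Graph structure of Chebyshev permutation polynomials over ring $\mathbb{Z}_{p^k}$,'' \emph{IEEE Trans. Inf. Theory}, vol.~71, 2025.

\bibitem{PT}
C.~Panraksa and A.~Tangboonduangjit, ``Fixed points and exact periods of Chebyshev polynomials modulo odd prime powers,'' arXiv:2605.04417, 2026.

\bibitem{Pezda}
T.~Pezda, ``Cycles of polynomial mappings in several variables over discrete valuation rings and over $\mathbb{Z}$,'' \emph{Michigan Math. J.}, vol.~64, pp.~109--142, 2015.

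\bibitem{Hutz}
B.~Hutz, ``Good reduction of periodic points,'' arXiv:0801.3645, 2008.

\bibitem{MW}
K.~Mallahi Karai and C.~Wei\ss{}, ``Dimensions of orbit closures and discrepancy for dynamical $p$-adic sequences,'' arXiv:2607.26897, 2026.

\bibitem{Terskii}
K.~Terskii, ``Orbits of $p$-adic flows: balls, time-one maps and minimal group actions,'' arXiv:2611.24982, 2026.

\bibitem{Bell}
J.~P. Bell, ``A generalised Skolem--Mahler--Lech theorem for affine varieties,'' \emph{J. London Math. Soc.}, vol.~73, pp.~367--379, 2006.

\bibitem{Poonen}
B.~Poonen, ``$p$-adic interpolation of iterates,'' \emph{Bull. London Math. Soc.}, vol.~46, pp.~525--527, 2014.

\bibitem{Wash}
L.~C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd~ed. Springer, 1997.

\bibitem{Carr}
J.~Carr, \emph{Applications of Centre Manifold Theory}. Springer, 1981.

\end{thebibliography}

\end{document}
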